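\documentclass[11pt]{article}
\usepackage[margin=2.1cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{informal}{Informal main results}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\B}{\mathrm B}
\newcommand{\W}{\mathrm W_1}
\newcommand{\gen}{\mathtt A}
\newcommand{\hgen}{\widehat{\mathtt A}}
\newcommand{\hX}{\widehat X}
\newcommand{\hs}{\widehat s}
\newcommand{\oT}{\overline T}
\newcommand{\uT}{\underline T}
\newcommand{\err}{\mathcal E}
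\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\title{Same seed, same sample:\\ pathwise generalization bounds for score-based generative models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Diffusion models trained on disjoint data sets often return nearly the same sample from the same random seed. Known guarantees of this pathwise kind use a one-sided Lipschitz bound that is uniform in space, and they deteriorate exponentially for data on a manifold. We prove that the average of this bound under the forward marginals suffices, and that the average is small whenever the data distribution is rectifiable. This covers all densities on a ball and on unions of manifolds of any dimensions, without smoothness, lower bound or shape constraint. For such data, a score error $\epsilon$ moves the output by at most $\epsilon^{1-o(1)}$, except on a vanishing fraction of seeds. With a stochastic sampler, the learned score only has to be clipped. With a deterministic one, a Lipschitz bound is enough, and its constant enters polynomially. For positive H\"older densities on closed manifolds we also obtain bounds in expectation with a polylogarithmic loss. As a consequence, the whole seed-to-sample map can be learned at the minimax Wasserstein rate $n^{-(\beta+1)/(2\beta+k)}$, up to logarithms, where $k\ge3$ is the intrinsic dimension.
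\end{abstract}

\section{Overview}

\subsection{Generative modeling from a shared seed}

A generative model is a map $\hgen$ from random seeds to samples. Statistical theory usually asks whether the law of its output is close to the data distribution. Experiments show more: independently trained models often agree seed by seed, both for deterministic samplers~\cite{Kad,Zha} and for stochastic samplers sharing their noise~\cite{Emm}. In~\cite{Kad}, this agreement is the very test that separates generalization from memorization. We study when it holds and at what rate.

\paragraph{Forward process.}
Let the data distribution $\mu$ be supported in the closed unit ball $\mathbb B$ of $\R^d$. Take independent $X\sim\mu$ and $Z\sim\gamma:=\mathcal N(0,I)$, and set
\[
\sigma_t:=\sqrt{1-e^{-2t}},\qquad r_t:=e^{-t}/\sigma_t .
\]
The Ornstein--Uhlenbeck marginal $e^{-t}X+\sigma_tZ$ has density $p_t$ and score $s^\star(t,\cdot):=\nabla\log p_t$.

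\paragraph{Learned sampler.}
Fix a resolution $\delta\in(0,1/3]$, the times $\uT:=\delta^2$ and $\oT:=\log(1/\delta)$, and a Borel schedule $b:(0,\oT]\to[0,K]$. A \emph{seed} is a pair $\omega=(z,B)$, where $z\sim\gamma$ and $B$ is an independent Brownian motion. Backward processes are indexed by the forward time $t$, which decreases during sampling. Given a field $s$, they solve
\begin{equation}\label{eq:sampler}
X_t=X_{\oT}+\int_t^{\oT}\bigl(X_u+(1+b_u^2)\,s(u,X_u)\bigr)\dd u+M_t,
\qquad M_t:=\sqrt2\int_0^{\oT-t}b_{\oT-u}\dd B_u .
\end{equation}
The choice $b=0$ is the probability flow ODE (DDIM), and $b=1$ is DDPM. The learned process $\hX$ uses an estimate $s=\hs$ and starts from $\hX_{\oT}=z$. Its output $\hgen(\omega)$ is the projection of $\hX_{\uT}$ onto $\mathbb B$.

\paragraph{Exact sampler.}
Let $m_r(y):=\E[X\mid rX+Z=y]$, and solve $\dot y_r=m_r(y_r)$ with $y_0=z$. In the variables $r=r_t$ and $y=x/\sigma_t$, this is the probability flow ODE started at $t=\infty$, and $y_r\sim rX+Z$. Put $X_{\oT}:=\sigma_{\oT}\,y_{r_{\oT}}$ and continue with~\eqref{eq:sampler} for $s=s^\star$. Then $X_t\sim p_t$ for all $t\in(0,\oT]$~\cite{And}. Since $\E|s^\star(t,X_t)|\le\sqrt d/\sigma_t$, the limit $\gen_\mu(\omega):=\lim_{t\to0}X_t$ exists almost surely and has law $\mu$. This bound and $|m_r|\le1$ also give
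\begin{equation}\label{eq:ends}
|X_{\oT}-z|\le\delta(1+|z|),\qquad \E|X_{\uT}-\gen_\mu|\le C\delta .
\end{equation}
For $b=0$, the map $\gen_\mu$ does not depend on $\delta$. It is the Kim--Milman map~\cite{KM}.

Our loss is the \emph{pathwise error} $|\hgen(\omega)-\gen_\mu(\omega)|$. Its mean dominates the Wasserstein distance $\W$ between $\mu$ and the generated law. By the triangle inequality, it also controls the disagreement between two training runs.

\subsection{Pathwise convergence rates}

\subsubsection{Prior works}

\begin{itemize}[leftmargin=*]
\item \emph{Under shape constraints.} Our starting point is the work of St\'ephanovitch, Aamari and Levrard~\cite{SAL}, who obtain minimax $\W$ rates for all bounded schedules $b$. They couple the two samplers through their seed and pay a Gr\"onwall factor $\exp(C\int\sup_x\lambda_{\max}(I+\nabla\hs)\dd t)$. Networks can be constrained to keep it bounded because their targets are H\"older perturbations of strongly log-concave densities~\cite{Ste}. They leave manifolds open, and suggest that regularity should be measured in $L^2(p_t)$.

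\item \emph{Without shape constraints.} For the uniform law on a circle, $\lambda_{\max}(\nabla s^\star)$ has order $t^{-2}$ at the center, so the same factor is $\exp(c/\uT)$. Such factors appear in the coupling bounds of~\cite{DB,BB,Hiro}. Rates on manifolds~\cite{TY24,ADR,Fu,Bon} concern the generated law and do not compare samples seed by seed.

\item \emph{Deterministic samplers.} A small score error alone does not control the ODE~\cite{LWCC,Cont}. Positive results assume an accurate Jacobian~\cite{LWCC} or pay exponentially for the Lipschitz constant~\cite{BDD}: a bound $L/\sigma_t^2$ then costs $\uT^{-L/2}$.

\item \emph{The seed-to-sample map.} Chewi, Pooladian and Zhang~\cite{CPZ} bound $\gen_\mu-\gen_\nu$ by a relative Fisher information when $b=0$. Chewi, Eichinger and Pooladian~\cite{CEP} prove near-Lipschitz stability in $\mathrm W_2$. Both require a regular target, whose Kim--Milman map is Lipschitz. This excludes, for instance, every disconnected support. Agreement across training sets is analyzed for linear denoisers in~\cite{WZP}.
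\end{itemize}

\subsubsection{Main contribution}

We measure the score error as in the stability bound of~\cite{SAL}, by
\begin{equation}\label{eq:err}
\err:=\int_{\uT}^{\oT}\int_{\R^d}|\hs(t,x)-s^\star(t,x)|\,p_t(x)\dd x\dd t .
\end{equation}
By Cauchy--Schwarz, $\err^2$ is at most $2\log(1/\delta)$ times the $\sigma_t^2$-weighted score matching loss. We show that the supremum in the Gr\"onwall factor can be replaced by the \emph{mean expansion}
\begin{equation}\label{eq:Gamma}
\Gamma_\mu(\delta):=\int_{\delta^2}^\infty\int_{\R^d}g_t(x)\,p_t(x)\dd x\dd t,
\qquad g_t(x):=\bigl[\lambda_{\max}(I+\nabla s^\star(t,x))\bigr]_+ ,
\end{equation}
and that this quantity is governed by the flatness of $\mu$ at small scales.

\begin{informal}
Let $\err\le\delta$, and let $\hs$ be clipped. Suppose that the sampler is stochastic, or that $\hs(t,\cdot)$ is Lipschitz with constant $\mathrm{polylog}(1/\delta)/\sigma_t^2$.
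\begin{itemize}[leftmargin=*]
\item (Rectifiable data, Theorem~\ref{thm:A}.) With probability tending to one as $\delta\to0$,
\[|\hgen(\omega)-\gen_\mu(\omega)|\le\delta^{1-o(1)}.\]
\item (Manifolds, Theorem~\ref{thm:B}.) If $\mu$ has a positive H\"older density on a closed manifold, the mean error of stochastic samplers is at most $\delta\,\mathrm{polylog}(1/\delta)$. Moreover, the Kim--Milman maps of $\mu$ and of an arbitrary $\nu$ on $\mathbb B$ satisfy, for small $\W(\mu,\nu)$,
\[
\W(\mu,\nu)\le\|\gen_\mu-\gen_\nu\|_{L^1(\gamma)}\le C\,\W(\mu,\nu)\log^C\bigl(1/\W(\mu,\nu)\bigr).
\]
\item (Minimax rate, Theorem~\ref{thm:C}.) On such manifolds, estimating $\gen_\mu$ is as hard as estimating $\mu$ in $\W$, up to logarithmic factors.
\end{itemize}
\end{informal}

\subsubsection{Comments}

\paragraph{Strength of the result.}
\begin{itemize}[leftmargin=*]
\item \textbf{Data.} Theorem~\ref{thm:A} allows holes, corners, self-intersections, mixed dimensions and vanishing densities. The exponent of the error is one whatever the dimension.
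\item \textbf{Networks.} For stochastic samplers, no quantitative regularity of $\hs$ is needed, so existing bounds on $\err$ become pathwise bounds. For deterministic samplers, the Jacobian of $\hs$ may be inaccurate, and a Lipschitz constant $L$ costs $L^C$ in place of $\uT^{-L/2}$.
\end{itemize}

\paragraph{Limits of the result.}
\begin{itemize}[leftmargin=*]
\item \textbf{Mode of convergence.} For general rectifiable data, the bound holds in probability and its $o(1)$ depends on $\mu$. Uniform bounds need one of the quantitative assumptions below.
\item \textbf{Scope.} The support is bounded, time is continuous, and constants and powers of logarithms depend on $d$. We prove no new rate for score estimation itself.
\end{itemize}

\paragraph{Borrowed ideas.}
Integrating a velocity gradient along typical trajectories, together with maximal functions, is the method of Crippa and De Lellis~\cite{CDL}. Its usual output is a logarithmic modulus of continuity, whereas we need an almost linear one. Our flatness term is a Gaussian version of the $\beta$-numbers of Jones~\cite{Jon}. The scale-by-scale use of Girsanov's theorem follows~\cite{Oko}, and bounding a score by the logarithm of the density goes back at least to~\cite{JZ}.

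\subsection{Organisation of the paper}

Section~\ref{sec:frame} states the assumptions and their consequences for the score. Section~\ref{sec:two} reduces the pathwise error to an amplification factor and an accumulated error. Section~\ref{sec:mean} averages the amplification on manifolds. Section~\ref{sec:final} states and proves the main theorems. The remaining proofs are in the appendix.

\section{Statistical framework}\label{sec:frame}

\subsection{General notation}

Fix $K,L\ge1$. Constants $c,C$ depend only on $d$ and $K$, and on $k$ and $\beta$ when these appear. The letter $\Lambda$ denotes a factor of the form $C(L\log(1/\delta))^C$. All three may change from line to line. Outputs lie in $\mathbb B$, so our error bounds are trivial when $\delta\ge c$. We therefore assume throughout that $\delta$ is small. For a large constant $C_0$, put
\[
\ell:=\sqrt{C_0\log(1/\delta)},\qquad
Q_t(x):=\int\exp\Bigl(-\frac{|x-e^{-t}w|^2}{2\sigma_t^2}\Bigr)\mu(\mathrm dw)=(2\pi\sigma_t^2)^{d/2}p_t(x).
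\]
A point $x$ is \emph{good at time $t$} if $Q_t(x)\ge e^{-\ell^2}$. Good points satisfy $|x|\le1+\sqrt2\,\ell$. On $[\uT,\oT]$ we have $\sigma_t\ge\delta$ and $\delta\le r_t\le1/\delta$. Since $\mathrm dt/\sigma_t^2=-\mathrm dr_t/r_t$,
\begin{equation}\label{eq:clock}
\int_{\uT}^{\oT}\frac{\mathrm dt}{\sigma_t^2}\le2\log(1/\delta)\le\ell^2 .
\end{equation}

\subsection{Model setup}

\paragraph{Data.} We consider four alternative assumptions, with $\beta\in(0,1]$.

\begin{assumption}[Rectifiable]\label{as:rect}
We have $\mu=\sum_{k=0}^d\mu_k$, where $\mu_k$ is absolutely continuous with respect to the Hausdorff measure $\mathcal H^k$ and is carried by countably many $k$-dimensional $\mathcal C^1$ submanifolds.
\end{assumption}

\begin{assumption}[Bounded density on a flat set]\label{as:flat}
For some $1\le k\le d$, we have $\mu(\B(x,u))\le Ku^k$ for all $x$ and $u$. Each $x\in\operatorname{supp}\mu$ has an affine $k$-plane $V_x$ with $\dist(x',V_x)\le K|x'-x|^2$ for all $x'\in\operatorname{supp}\mu$.
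\end{assumption}

\begin{assumption}[Fractional smoothness]\label{as:besov}
The measure $\mu$ has a Lebesgue density $f$ with $\|f(\cdot+h)-f\|_{L^1}\le K|h|^\beta$ for all $h\in\R^d$.
\end{assumption}

\begin{assumption}[Closed manifold]\label{as:man}
The measure $\mu$ has a density $f$ on a compact $\mathcal C^2$ submanifold $\mathcal M$ without boundary, of dimension $1\le k<d$ and reach at least $1/K$. Moreover $1/K\le f\le K$ and $|f(x)-f(x')|\le K|x-x'|^\beta$.
\end{assumption}

Assumption~\ref{as:rect} holds, for example, for the image of any density under a ReLU network. Assumption~\ref{as:flat} holds for bounded densities on $\R^d$ and on closed manifolds of positive reach~\cite{Fed}. Assumption~\ref{as:besov} holds for all H\"older densities on $\R^d$ supported in $\mathbb B$, and allows jumps.

\paragraph{Approximations.}
We treat three settings. In the first two, $\hs$ is Borel and $|\hs(t,x)|\le L/\sigma_t$. It is also locally Lipschitz in $x$, uniformly in $t$, with constants that play no role.
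\begin{itemize}[leftmargin=3em]
\item[(S)] \emph{Stochastic sampler:} $b_t\ge1/L$ for all $t$.
\item[(L)] \emph{Any sampler, lower Lipschitz bound:} for all $t,x,x'$,
\[\langle\hs(t,x)-\hs(t,x'),x-x'\rangle\ge-L|x-x'|^2/\sigma_t^2 .\]
\item[(P)] \emph{Any sampler, plug-in:} $\hX$ is the exact process of a probability measure $\nu$ on $\mathbb B$, and $\hs$ is its score. Here we set $\hgen:=\gen_\nu$ and $\err:=\W(\mu,\nu)$.
\end{itemize}
Projecting any estimate onto the ball of radius $\ell/\sigma_t$ enforces the sup-norm bound. It preserves Lipschitz constants and adds at most $\delta$ to $\err$, because $\sigma_ts^\star(t,X_t)$ is a conditional expectation of a standard Gaussian. The inequality in (L) bounds the side of the spectrum opposite to the one constrained in~\cite{SAL}. It follows from an $L/\sigma_t^2$ Lipschitz bound, and every exact score satisfies it with $L=1$.

\subsection{Model properties}

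The first two lemmas hold for every $\mu$.

\begin{lemma}[Regularity near good points]\label{lem:local}
The matrix $A_t(x):=I+\sigma_t^2\nabla s^\star(t,x)$ satisfies $0\preceq A_t\preceq r_t^2I$, and $\sigma_t|s^\star|\le\sqrt{2\log(1/Q_t)}$. If $x$ is good at time $t$, then
\begin{align*}
\|\nabla^js^\star(t,x+h)\|&\le C(\ell/\sigma_t)^{j+1}&&\text{for }|h|\le\sigma_t\text{ and }j\in\{0,1,2\},\\
p_t(x+h)&\ge e^{-2}p_t(x)&&\text{for }|h|\le\sigma_t/\ell .
\end{align*}
\end{lemma}

\begin{lemma}[Exact trajectories stay good]\label{lem:good}
With probability at least $1-C\delta$, the point $X_t$ is good at time $t$ for all $t\in[\uT,\oT]$.
\end{lemma}

We denote this event by $\Omega$. In setting (P), we intersect it with the corresponding event for $\nu$ and $\hX$. Note that
\begin{equation}\label{eq:g}
g_t=\frac{[\lambda_{\max}(A_t)-e^{-2t}]_+}{\sigma_t^2}\le\frac{e^{-2t}}{\sigma_t^4}.
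\end{equation}

The next proposition is the geometric core of the paper. The matrix $A_t$ is a rescaled posterior covariance. Where $\mu$ looks flat, it is close to an orthogonal projector, and the term of order $1/t$ in $g_t$ cancels.

\begin{proposition}[Mean expansion]\label{prop:Gamma}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Under Assumption~\ref{as:rect}, $\Gamma_\mu(\delta)=o(\log(1/\delta))$ as $\delta\to0$.
\item Under Assumption~\ref{as:flat}, $\Gamma_\mu(\delta)\le C\sqrt{\log(1/\delta)}$.
\item Under Assumption~\ref{as:besov}, $\Gamma_\mu(\delta)\le C$.
\end{enumerate}
\end{proposition}

On closed manifolds, the cancellation holds at every good point once the noise is small. Put $t_0:=\log(1/\delta)^{-4/\beta}$.

\begin{lemma}[Small noise on a manifold]\label{lem:laplace}
Under Assumption~\ref{as:man}, if $t\in[\uT,t_0]$ and $x$ is good at time $t$, then $g_t(x)\le1+C\ell^3\sigma_t^{\beta-2}$. Hence $\int_{\uT}^{t_0}g_t(X_t)\dd t\le C$ on $\Omega$.
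\end{lemma}

\section{A two-step pathwise analysis}\label{sec:two}

Write $e_t:=\hs(t,\cdot)-s^\star(t,\cdot)$ and $\Delta_t:=\hX_t-X_t$, and set
\[
\rho:=\ell^{-5},\qquad G(t):=\int_{\uT}^t(1+b_u^2)\,g_u(X_u)\dd u .
\]
We say that $\hX_t$ is \emph{in the tube} if $|\Delta_t|\le\rho\sigma_t$.

\subsection{Stability inside a shrinking tube}

Inside the tube, the exact drift can be linearized. The learned process may leave the tube, but only when the noise level is comparable to the amplified error. From then on, neither process has time to move far.

\begin{proposition}[Pathwise stability]\label{prop:tube}
Let $\varepsilon_t\ge0$ be a process such that, on $\Omega$ and whenever $\hX_t$ is in the tube,
\begin{equation}\label{eq:defect}
|e_t(\hX_t)|\le\varepsilon_t+\frac{C|\Delta_t|}{\ell^2\sigma_t^2}.
\end{equation}
Then there is a random variable $\mathcal R\ge0$ with $\E\mathcal R\le C\delta$ such that
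\[
|\hgen-\gen_\mu|\le\Lambda\,\one_\Omega D+\mathcal R,
\qquad D:=e^{G(\oT)}\delta+\int_{\uT}^{\oT}e^{G(t)}\varepsilon_t\dd t .
\]
\end{proposition}

\begin{proof}
Take $\mathcal R:=2\cdot\one_{\Omega^c}+|X_{\uT}-\gen_\mu|$, adding $|\hX_{\uT}-\gen_\nu|$ in setting (P). Its mean is at most $C\delta$ by~\eqref{eq:ends} and Lemma~\ref{lem:good}. It remains to show on $\Omega$ that either $|\Delta_{\uT}|\le\Lambda D$ or $\Lambda D\ge2$.

On $\Omega$, \eqref{eq:ends} gives $|z|\le C\ell$ and $|\Delta_{\oT}|\le C\ell\delta$. Let $t_*$ be the largest $t\in[\uT,\oT]$ with $|\Delta_t|\ge\rho\sigma_t$, and let $t_*:=\uT$ if there is none. The noise cancels in $\Delta$, which is therefore absolutely continuous. The exact drift has the symmetric Jacobian
\[
(1+b_t^2)(I+\nabla s^\star)-b_t^2I\preceq(1+b_t^2)\,g_t\,I .
\]
By Lemma~\ref{lem:local}, its Taylor remainder in the tube is at most $C\ell^3\rho|\Delta_t|/\sigma_t^2$. So for almost every $t>t_*$,
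\[
-\frac{\mathrm d}{\mathrm dt}|\Delta_t|\le\Bigl((1+b_t^2)g_t(X_t)+\frac C{\ell^2\sigma_t^2}\Bigr)|\Delta_t|+C\varepsilon_t .
\]
Gr\"onwall's lemma and~\eqref{eq:clock} give $|\Delta_{t_*}|\le C\ell D$. This settles the case $t_*=\uT$.

If $t_*>\uT$, then $\sigma_{t_*}\le|\Delta_{t_*}|/\rho\le C\ell^6D$. When $t_*\ge1$, this forces $\Lambda D\ge2$. When $t_*<1$, we use that on $\Omega$, in all three settings,
\[
|s^\star(t,X_t)|+|\hs(t,\hX_t)|\le C(L+\ell)/\sigma_t .
\]
Since $\int_0^{t_*}\mathrm dt/\sigma_t\le C\sigma_{t_*}$, a second application of Gr\"onwall's lemma yields $|\Delta_{\uT}|\le C|\Delta_{t_*}|+C(L+\ell)\sigma_{t_*}\le\Lambda D$.
\end{proof}

\subsection{From score matching to the learned trajectory}

Score matching controls $e_t$ under $p_t$, whereas~\eqref{eq:defect} evaluates it at $\hX_t$. The next proposition closes this gap. It uses the following lemma, proved in the appendix.

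\begin{lemma}[Scores are stable in $\W$]\label{lem:W1}
Let $\mu,\nu$ be probability measures on $\mathbb B$, with scores $s^\mu,s^\nu$. For $t\in[\uT,\oT]$, the function $F:=p_t^\mu\,|s^\mu(t,\cdot)-s^\nu(t,\cdot)|$ satisfies
\[
\|F\|_{L^1}\le C\ell\sigma_t^{-2}\bigl(\W(\mu,\nu)+\delta\bigr),\qquad
\|F\|_{L^\infty}\le Ce^{-t}\sigma_t^{-d-3}\,\W(\mu,\nu).
\]
\end{lemma}

\begin{proposition}[Accumulated error]\label{prop:error}
In each of the settings (S), (L) and (P), there is a process $\varepsilon_t\ge0$, a function of $(t,X_t,\hX_t)$, that satisfies~\eqref{eq:defect} and
\[
\E\int_{\uT}^{\oT}\varepsilon_t\dd t\le\Lambda(\err+\delta).
\]
\end{proposition}

\begin{proof}
\textbf{Setting (P).} Take $\varepsilon_t:=|e_t(\hX_t)|$. Since $\hX_t\sim p_t^\nu$, the claim follows from~\eqref{eq:clock} and Lemma~\ref{lem:W1} with $\mu$ and $\nu$ exchanged.

\textbf{Setting (S).} Let $f_t:=\min\{|e_t|,C(L+\ell)/\sigma_t\}$ and $\varepsilon_t:=f_t(\hX_t)$. By Lemma~\ref{lem:local}, $\varepsilon_t=|e_t(\hX_t)|$ on $\Omega$ in the tube. Let $\widehat p_t$ be the law of $\hX_t$. Both drifts have linear growth on $[\uT,\oT]$, and $\mathrm{KL}(p_{\oT}\,\|\,\gamma)\le C\delta^2$ by convexity. Girsanov's theorem and data processing give
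\[
\mathrm{KL}(p_t\,\|\,\widehat p_t)\le C\delta^2+CL^2\int_t^{\oT}\E|e_u(X_u)|^2\dd u .
\]
Jensen's inequality gives $\E\exp(\sigma_u^2|s^\star(u,X_u)|^2/4)\le2^{d/2}$. Splitting according to whether $\sigma_u|s^\star|\le\ell$, we get
\[
\E|e_u(X_u)|^2\le\frac{L+\ell}{\sigma_u}\,\E|e_u(X_u)|+\frac{CL^2\delta}{\sigma_u^2}.
\]
As $\sigma_u\ge\sigma_t$, it follows that $\mathrm{KL}(p_t\,\|\,\widehat p_t)\le\Lambda(\err+\delta)/\sigma_t$. Now $\widehat p\le2p+2(\sqrt{\widehat p}-\sqrt p)^2$, and the squared Hellinger distance is at most the Kullback--Leibler divergence. Therefore
\[
\E\varepsilon_t\le2\,\E f_t(X_t)+2\|f_t\|_\infty\mathrm{KL}(p_t\,\|\,\widehat p_t)
\le2\,\E|e_t(X_t)|+\Lambda(\err+\delta)/\sigma_t^2 .
\]
Integrate and use~\eqref{eq:clock}.

\textbf{Setting (L).} We use a standard property of monotone maps. Suppose that $\langle F(x+h)-F(x),h\rangle\ge-\kappa|h|^2$ for $|h|\le u$. Averaging $\langle F(x),h\rangle\le|F(x+h)||h|+\kappa|h|^2$ over the half-ball where $\langle F(x),h\rangle\ge0$ gives
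\begin{equation}\label{eq:mono}
|F(x)|\le C\bigl(\kappa u+\avg_{\B(x,u)}|F|\bigr),
\end{equation}
where $\avg$ is the Lebesgue average. If $X_t$ is good, then (L) and Lemma~\ref{lem:local} show that $e_t$ has this property inside $\B(X_t,\sigma_t)$, with $\kappa=C(L+\ell^2)/\sigma_t^2$.

Let $u_j:=2^{-j}\rho\sigma_t$ for $0\le j\le J:=\lceil\log_2(1/\delta)\rceil$. In the tube, some $j$ satisfies $|\Delta_t|\le u_j\le2|\Delta_t|+\delta\sigma_t$. Apply~\eqref{eq:mono} at $\hX_t$ with radius $\theta u_j$, where $\theta:=\ell^{-2}(L+\ell^2)^{-1}$. This ball lies in $\B(X_t,2u_j)$, so
\[
|e_t(\hX_t)|\le\frac{Cu_j}{\ell^2\sigma_t^2}+C\theta^{-d}\avg_{\B(X_t,2u_j)}|e_t| .
\]
Hence~\eqref{eq:defect} holds with
\[
\varepsilon_t:=\frac{C\delta}{\sigma_t}+C\theta^{-d}\,\one_{\{X_t\text{ good}\}}\sum_{j=0}^J\avg_{\B(X_t,2u_j)}|e_t| .
\]
Since $2u_j\le\sigma_t/\ell$, Lemma~\ref{lem:local} and Fubini's theorem give
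\[
\int_{\{x\text{ good}\}}p_t(x)\avg_{\B(x,2u_j)}|e_t|\dd x\le e^2\int\avg_{\B(x,2u_j)}(p_t|e_t|)\dd x=e^2\int p_t|e_t| .
\]
Sum over $j$ and integrate in $t$. Since $J\theta^{-d}\le\Lambda$, the proof is complete.
\end{proof}

\section{From typical seeds to bounds in expectation}\label{sec:mean}

A bound in expectation has to account for rare trajectories near the medial axis, where $e^G$ is very large. By Lemma~\ref{lem:laplace}, only times $t\ge t_0$ matter. For such $t$, define
\[
\phi_t(x):=\E\Bigl[e^{G(t)-G(t_0)}\,\one_{\{X_u\text{ is good for all }u\in[t_0,t]\}}\Bigm|X_t=x\Bigr].
\]
Because $A_t\succeq0$, the flow has limited ability to compress space. Strong stretching in one direction thus consumes volume, and little volume is available.

\begin{lemma}[Mean amplification]\label{lem:phi}
Let $t\in[t_0,\oT]$.
\begin{enumerate}[label=(\roman*)]
\item If $t\le1$, or if $b\equiv0$, then $\int\phi_t(x)\dd x\le\Lambda$.
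\item If $b\ge1/L$, then $\sup_x\phi_t(x)\le\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix the Brownian path. The map $X_t\mapsto X_{t_0}$ is a $\mathcal C^1$ diffeomorphism. By Liouville's formula, its Jacobian determinant $\mathcal J$ satisfies
\[
\log\mathcal J=\int_{t_0}^t\Bigl(d+(1+b_u^2)\frac{\tr A_u(X_u)-d}{\sigma_u^2}\Bigr)\dd u .
\]
Since $A_u\succeq0$, \eqref{eq:g} gives $g_u\le\tr A_u/\sigma_u^2$. Under either hypothesis, we obtain
\[
G(t)-G(t_0)-\log\mathcal J\le d\int_{t_0}^t\Bigl(\frac{1+b_u^2}{\sigma_u^2}-1\Bigr)\dd u\le C\log(1/t_0).
\]
Good points lie in $\B(0,C\ell)$. A change of variables therefore bounds the integral in $x$ by $Ct_0^{-C}\ell^d\le\Lambda$, for every Brownian path.

(ii) Let $\tau:=t_0^2/(L^4\ell^2)$. By~\eqref{eq:g}, $G$ increases by at most $C$ on any subinterval of $[t_0,\oT]$ of length $\tau$, and also on $[1,\oT]$. So $\phi_t\le C$ for $t\le t_0+\tau$, and $\phi_t\le C\sup\phi_1$ for $t\ge1$.

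Let $t_0+\tau\le t\le1$. At good points the drift is at most $C\ell/\sqrt{t_0}$. Truncating it at this level does not change the paths that remain good. Time-change and rescale the truncated process on $[t-\tau,t]$, so that its noise becomes a standard Brownian motion on $[0,1]$. Its drift is then bounded by $CL^2\ell\sqrt{\tau/t_0}\le C$. Such a diffusion has a transition density at time one bounded by a constant~\cite{Aro}. Undoing the scaling, the sub-probability law of $X_{t-\tau}$ on good paths, given $X_t=x$, has density at most $C(\tau/L^2)^{-d/2}\le\Lambda$. By the Markov property and (i), $\phi_t(x)\le\Lambda\int\phi_{t-\tau}\le\Lambda$.
\end{proof}

\section{Final rates and outlook}\label{sec:final}

\subsection{Pathwise optimality of score-based models}

\begin{maintheorem}[Typical seeds]\label{thm:A}
Let $\mu$ be any probability measure on $\mathbb B$, and assume (S), (L) or (P). For every $\eta\in(0,1)$, with probability at least $1-\eta$ over the seed,
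\begin{equation}\label{eq:A}
|\hgen-\gen_\mu|\le\frac{C(L\log(1/\delta))^C}{\eta}\exp\Bigl(\frac{C\,\Gamma_\mu(\delta)}\eta\Bigr)(\err+\delta).
\end{equation}
The exponential factor is at most $\exp(C\sqrt{\log(1/\delta)}/\eta)$ under Assumption~\ref{as:flat}, and at most $e^{C/\eta}$ under Assumption~\ref{as:besov}. If $\mu$ is rectifiable, $\err\le\delta$ and $L=\delta^{-o(1)}$, then
\[
\P\bigl(|\hgen-\gen_\mu|\le\delta^{1-o(1)}\bigr)\longrightarrow1\qquad\text{as }\delta\to0 .
\]
\end{maintheorem}

\begin{proof}
Combine Propositions~\ref{prop:tube} and~\ref{prop:error}. We have $D\le e^{G(\oT)}(\delta+\int\varepsilon_t\dd t)$. Since $X_t\sim p_t$, we also have $\E G(\oT)\le(1+K^2)\Gamma_\mu(\delta)$. Markov's inequality at level $\eta/3$, applied to $G(\oT)$, to $\int\varepsilon_t\dd t$ and to $\mathcal R$, gives~\eqref{eq:A}. The other claims follow from Proposition~\ref{prop:Gamma}. For the last one, take $\eta^2=(1+\Gamma_\mu(\delta))/\log(1/\delta)$.
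\end{proof}

\begin{maintheorem}[Expected error on manifolds]\label{thm:B}
Let $\mu$ satisfy Assumption~\ref{as:man}. In setting (S), and in setting (P) with either $b\equiv0$ or $b\ge1/L$,
\[
\E|\hgen-\gen_\mu|\le C(L\log(1/\delta))^C(\err+\delta).
\]
In setting (L) with $b\equiv0$, the same holds with $\err+\err_\infty$ in place of $\err$, where $\err_\infty:=\int_{t_0}^{\oT}\|p_te_t\|_{L^\infty}\dd t$.
\end{maintheorem}

\begin{proof}
By Proposition~\ref{prop:tube}, it suffices to bound $\E[\one_\Omega D]$. By Lemma~\ref{lem:laplace}, $G(t_0)\le C$ on $\Omega$. So times $t\le t_0$ contribute at most $\Lambda(\err+\delta)$, by Proposition~\ref{prop:error}. For $t\ge t_0$, the pair $(X_t,\hX_t)$ is independent of the noise injected later. Hence
\[
\E[\one_\Omega e^{G(t)}\varepsilon_t]\le C\,\E[\phi_t(X_t)\varepsilon_t],\qquad
\E[\one_\Omega e^{G(\oT)}]\le C\,\E\phi_{\oT}(X_{\oT}).
\]
If $b\ge1/L$, Lemma~\ref{lem:phi}(ii) and Proposition~\ref{prop:error} conclude the proof.

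If $b\equiv0$, we redefine $\varepsilon_t:=e^2\|p_te_t\|_{L^\infty}/p_t(X_t)$ for $t\ge t_0$. This satisfies~\eqref{eq:defect}, since $p_t(\hX_t)\ge e^{-2}p_t(X_t)$ on $\Omega$ in the tube. Lemma~\ref{lem:phi}(i) gives
\[
\E[\phi_t(X_t)\varepsilon_t]=e^2\|p_te_t\|_{L^\infty}\int\phi_t\le\Lambda\|p_te_t\|_{L^\infty},
\qquad \E\phi_{\oT}(X_{\oT})\le\|p_{\oT}\|_{L^\infty}\int\phi_{\oT}\le\Lambda .
\]
This proves the claim for (L). In setting (P), Lemma~\ref{lem:W1} gives $\err_\infty\le\Lambda\W(\mu,\nu)$.
\end{proof}

Taking $b\equiv0$ and $\delta=\W(\mu,\nu)$ gives the upper bound on Kim--Milman maps announced in the overview. The lower bound holds because $(\gen_\mu,\gen_\nu)$ is a coupling of $\mu$ and $\nu$.

We turn to estimation from $n$ independent draws of $\mu$. Expectations now also cover the sample. The first consequence applies to any training method.

\begin{corollary}[Independent training runs agree]\label{cor:runs}
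Let $\mu$ satisfy Assumption~\ref{as:man}, and let $1/K\le b\le K$. Let $\hs_1,\hs_2$ be locally Lipschitz score estimators with
\[
\E\int_{\uT}^{\oT}\sigma_t^2\,\|\hs_i(t,\cdot)-s^\star(t,\cdot)\|_{L^2(p_t)}^2\dd t\le\psi^2,\qquad i=1,2 .
\]
After clipping at level $\ell/\sigma_t$, their samplers satisfy $\E|\hgen_1(\omega)-\hgen_2(\omega)|\le C\log^C(1/\delta)(\psi+\delta)$.
\end{corollary}

\begin{proof}
By Cauchy--Schwarz and~\eqref{eq:clock}, each clipped estimator has $\E\err\le\ell\psi+\delta$. Apply Theorem~\ref{thm:B} conditionally on the data, with $L=K+\ell$.
\end{proof}

Weighted losses of this type are what the analyses of denoising score matching on manifolds control~\cite{TY24,ADR}. The second consequence identifies the optimal rate.

\begin{maintheorem}[Minimax rate for the generator]\label{thm:C}
Let $n\ge3$ and $\delta=1/n$, and let either $b\equiv0$ or $1/K\le b\le K$. For any class $\mathcal P$ of measures satisfying Assumption~\ref{as:man}, define
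\[
\psi_n:=\inf_{\widehat\mu}\sup_{\mu\in\mathcal P}\E\W(\widehat\mu,\mu),\qquad
\Psi_n:=\inf_{\hgen}\sup_{\mu\in\mathcal P}\E|\hgen(\omega)-\gen_\mu(\omega)|,
\]
where the infima run over all estimators of the measure and of the map, respectively. Then
\[
\psi_n\le\Psi_n\le C\log^C(n)\,(\psi_n+n^{-1}).
\]
\end{maintheorem}

\begin{proof}
Given the data, the law of $\hgen(\omega)$ is an estimator of $\mu$. Its $\W$ error is at most the mean pathwise error, which proves the first inequality. Conversely, take a nearly optimal $\widehat\mu$ and project it onto $\mathbb B$, which does not increase its risk. Then apply Theorem~\ref{thm:B} with $\nu=\widehat\mu$.
\end{proof}

Consider the usual classes of densities of smoothness $\beta$, now any positive number, bounded above and below on an unknown, sufficiently smooth closed manifold of dimension $k\ge3$. For these, $\psi_n$ is of order $n^{-(\beta+1)/(2\beta+k)}$ up to logarithms~\cite{Div,TY23}. By Theorem~\ref{thm:C}, so is $\Psi_n$, for DDIM and for DDPM.

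Likewise, let $d\ge3$ and let $\mu$ have a $\beta$-H\"older density on $\R^d$ supported in $\mathbb B$. Some estimator has $\W$ risk of order $n^{-(\beta+1)/(2\beta+d)}$~\cite{Upp}. Plugging it into Theorem~\ref{thm:A} gives a pathwise error at most $e^{C/\eta}\log^C(n)\,n^{-(\beta+1)/(2\beta+d)}$, with probability $1-\eta$ over the data and the seed. This is the rate of~\cite{SAL}, for typical seeds and without their shape constraint.

\subsection{Perspectives}

St\'ephanovitch, Aamari and Levrard conjecture that, for $\beta$-smooth data on a manifold, the score has $L^2(p_t)$-Sobolev norm of order $\beta+\alpha$ bounded by $Ct^{-(1+\alpha)/2}$. The proof of Proposition~\ref{prop:Gamma}(i) shows that $-\sigma_t^2\nabla s^\star$ tends to the projector onto the normal space. When $k<d$, this gives $\|\nabla s^\star\|_{L^2(p_t)}\ge c/t$ for small $t$, so the literal statement fails for $\beta=1$ and $\alpha=0$. The singular part is contracting, however, and their intuition is correct in one-sided form. Under Assumption~\ref{as:flat}, inequality~\eqref{eq:square} below gives
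\[
\int_0^1t\,\|g_t\|_{L^2(p_t)}^2\dd t\le C,
\]
and this is enough for nearly linear stability.

Two questions remain. One is whether the constants can be made to depend on the intrinsic dimension only. The other is whether gradient-based training keeps the constant $L$ of setting (L) small without an explicit constraint.

\appendix
\section{Details for the proofs of the main theorems}

We often use the variables $r=r_t$ and $y=x/\sigma_t$, and put $Y:=rX+Z$. Then $Q_t(x)=\int e^{-|y-rw|^2/2}\mu(\mathrm dw)$, and the posterior is the law of $X$ given $Y=y$.

\subsection{Proof of Lemma~\ref{lem:local}}

Let $\xi:=rX-y$ under the posterior. Differentiating $\log Q_t$ gives
\[
\sigma_ts^\star=\E\xi,\qquad A_t=\Cov(\xi),\qquad\sigma_t^3\nabla^2s^\star=\E(\xi-\E\xi)^{\otimes3}.
\]
Thus $0\preceq A_t\preceq r^2I$. Moreover $\E e^{|\xi|^2/2}=1/Q_t(x)$. Jensen's inequality gives $|\E\xi|\le\sqrt{2\log(1/Q_t)}$, and Markov's inequality gives $\E|\xi|^j\le C(1+\log(1/Q_t))^{j/2}$ for $j\le3$.

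Since $A_t\succeq0$, every good $x$ satisfies
\[
\log Q_t(x+h)\ge\log Q_t(x)-\sqrt2\,\ell|h|/\sigma_t-|h|^2/(2\sigma_t^2).
\]
For $|h|\le\sigma_t/\ell$, this is the density bound. For $|h|\le\sigma_t$, it gives $Q_t(x+h)\ge e^{-3\ell^2}$, and the derivative bounds follow from the moment bounds at $x+h$.\qed

\subsection{Proof of Lemma~\ref{lem:good}}

Cover $[\uT,\oT]$ by a grid with mesh at most $\delta^{30}$ and at most $\delta^{-31}$ points. We have $p_t\le\delta^{-d}Q_t$. So at each grid point, for $C_0$ large,
\[
\P\bigl(Q_t(X_t)<e^{-\ell^2/2}\bigr)\le C\delta^{-2d}e^{-\ell^2/2}+\P(|X_t|>1/\delta)\le C\delta^{32}.
\]
Outside an event of probability $C\delta$, we thus have $Q_t(X_t)\ge e^{-\ell^2/2}$ on the whole grid, and $M$ oscillates by at most $\delta^{10}$ on each cell. Then $|X_t|\le1+\ell$ on the grid. The drift is at most $C\delta^{-2}(1+|x|)$, so the process moves by at most $C\ell\delta^{10}$ within a cell. For $|x|\le C\ell$, we have $|\nabla\log Q_t|\le C\ell\delta^{-2}$ and $|\partial_t\log Q_t|\le C\ell^2\delta^{-4}$. Hence $\log Q_t(X_t)$ varies by at most $C\ell^2\delta^8\le\ell^2/2$ on each cell.\qed

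\subsection{Proof of Proposition~\ref{prop:Gamma}}

Let $\lambda_1\ge\dots\ge\lambda_d\ge0$ be the eigenvalues of $A:=\Cov(rX\mid Y)=\Cov(Z\mid Y)$. Put $a(r):=\E\tr A$, so that $a\le d$. By~\eqref{eq:g}, we have $g_t\le r^2/\sigma_t^2$ and $g_t\le1+(\lambda_1-1)_+/\sigma_t^2$. Use the first bound for $r\le1$, and the second for $r\ge1$, that is for $t\le\frac12\log2$. This gives
\begin{equation}\label{eq:reduce}
\Gamma_\mu(\delta)\le1+\int_1^{1/\delta}\E(\lambda_1-1)_+\frac{\mathrm dr}r .
\end{equation}

\paragraph{Part (i).}
A rectifiable measure has flat blow-ups~\cite[Theorem~2.83]{AFP}. The measures $\mu_k$ are mutually singular, so by Besicovitch's differentiation theorem the other components are negligible near $\mu_k$-almost every point. Thus, for $\mu$-almost every $x$, there are an integer $k$, a number $\theta\in(0,\infty)$ and a linear $k$-plane $V$ such that
\[
\mu_{x,r}:=r^k\mu(x+\cdot/r)\longrightarrow\theta\,\mathcal H^k|_V\qquad\text{vaguely as }r\to\infty .
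\]
At atoms this holds with $k=0$. In particular, $\mu_{x,r}(\B(0,u))\le C_xu^k$ for all $u$ and $r$.

Fix such a value $X=x$, and a value $Z=\zeta$. The posterior, centered at $x$ and dilated by $r$, is proportional to $e^{-|\zeta-w|^2/2}\mu_{x,r}(\mathrm dw)$. The growth bound controls its tails, so its moments converge to those of a Gaussian on $V$ with identity covariance. Hence $A$ tends almost surely to the projector onto $V$. Since $\E\lambda_1^2\le\E|Z|^4$, uniform integrability gives $\E(\lambda_1-1)_+\to0$. Now use~\eqref{eq:reduce}.

\paragraph{A square function inequality.}
We use two classical identities for the Gaussian channel. The first is the formula for the derivative of the mean posterior covariance~\cite{BDDD}, and the second is the I--MMSE relation~\cite{GSV}. In our variables they read
\[
ra'(r)=2a(r)-2\,\E\tr A^2,\qquad
\int_0^Ra(r)\frac{\mathrm dr}r=-\E\log\int e^{-|RX+Z-Rw|^2/2}\mu(\mathrm dw)-\frac d2 .
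\]
For $1\le k\le d$,
\[
(\lambda_1-1)^2\le\sum_{i\le k}(\lambda_i-1)^2+\sum_{i>k}\lambda_i^2=\tr A^2-2\tr A+k+2\sum_{i>k}\lambda_i .
\]
Taking expectations and using the first identity,
\begin{equation}\label{eq:key}
\E(\lambda_1-1)^2\le-\frac r2a'(r)+\bigl(k-a(r)\bigr)+2\,\E\sum_{i>k}\lambda_i .
\end{equation}

\paragraph{Part (ii).}
We integrate each term of~\eqref{eq:key} against $\mathrm dr/r$ on $[1,R]$. The first term contributes at most $d/2$. For the second, the volume bound gives, for every $y$,
\[
\int e^{-|y-Rw|^2/2}\mu(\mathrm dw)=\int_0^\infty ue^{-u^2/2}\mu\bigl(\B(y/R,u/R)\bigr)\dd u\le CR^{-k}.
\]
Together with the second identity and $a(r)\le r^2$, this yields $\int_1^Ra(r)\,\mathrm dr/r\ge k\log R-C$. So the second term contributes at most $C$.

For the third term, every affine $k$-plane $V$ satisfies $\sum_{i>k}\lambda_i\le r^2\E[\dist(X,V)^2\mid Y]$. Take $V=V_{x'}$ and average $x'$ over the posterior. If $X'$ is a conditionally independent copy of $X$ given $Y$, then $Y-rX$ and $Y-rX'$ are both standard Gaussian. Therefore
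\[
\E\sum_{i>k}\lambda_i\le K^2r^2\,\E|X-X'|^4\le16K^2r^{-2}\,\E|Z|^4 .
\]
Letting $R\to\infty$, we have proved
\begin{equation}\label{eq:square}
\int_1^\infty\E(\lambda_1-1)^2\frac{\mathrm dr}r\le C .
\end{equation}
Cauchy--Schwarz in~\eqref{eq:reduce} completes the proof of (ii).

\paragraph{Part (iii).}
Let $S:=\E[Z\mid Y]$, so that $d-a(r)=\E|S|^2$. If $q$ is the density of $Y$, then $\E|S|=\|\nabla q\|_{L^1}$. Since $\gamma$ is centered,
\[
\nabla q(y)=-r^{-d}\int\bigl[f((y-\zeta)/r)-f(y/r)\bigr]\zeta\,\gamma(\mathrm d\zeta).
\]
Thus $\E|S|\le Cr^{-\beta}$. By H\"older's inequality, $d-a(r)\le(\E|S|)^{2/3}(\E|S|^4)^{1/3}\le Cr^{-2\beta/3}$. Inequality~\eqref{eq:key} with $k=d$ then gives
\[
\int_R^{2R}\E(\lambda_1-1)^2\frac{\mathrm dr}r\le\frac{d-a(2R)}2+\int_R^{2R}\bigl(d-a(r)\bigr)\frac{\mathrm dr}r\le CR^{-2\beta/3}.
\]
Apply Cauchy--Schwarz on each dyadic block in~\eqref{eq:reduce}, and sum.\qed

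\subsection{Proof of Lemma~\ref{lem:laplace}}

For $t\le t_0$ we have $r\asymp1/\sigma_t$ and $\ell^3r^{-\beta}\le C\log(1/\delta)^{-1/2}$, which is small. Let $x_0$ be a point of $\mathcal M$ nearest to $y/r$, and let $V$ be the tangent space there. Then $y-rx_0\perp V$. Since $x$ is good, $|y-rx_0|\le\sqrt2\,\ell$.

By the reach condition~\cite{Fed}, within distance $c$ of $x_0$ the manifold is a graph $x_0+v+h(v)$ over $V$. Here $h(v)\perp V$, $h(0)=0$ and $\|\nabla h(v)\|\le C|v|$. Let $U$ be the part of the graph over $\{|v|\le6\ell/r\}$.

A point $x'\in\mathcal M\setminus U$ satisfies $|y-rx'|\ge4\ell$. These points contribute to the posterior mean of $|rX-rx_0|^2$ at most
\[
e^{\ell^2}\sup_{u\ge4\ell}4u^2e^{-u^2/2}\le Ce^{-\ell^2}\le C/r .
\]
On $U$, use the coordinate $w:=rv$. Then
\[
rx'-rx_0=w+O(\ell^2/r),\qquad|y-rx'|^2=|y-rx_0|^2+|w|^2+O(\ell^3/r).
\]
Also $f(x')=f(x_0)(1+O((\ell/r)^\beta))$, and the area element is $1+O(\ell^2/r^2)$. So, given $X\in U$, the posterior density of $w$ is at most $1+C\ell^3r^{-\beta}$ times that of a standard Gaussian on $V$ conditioned on $|w|\le6\ell$. The latter has second moment matrix at most $I$. Consequently
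\[
A_t(x)\preceq\E\bigl[(rX-rx_0)^{\otimes2}\mid Y=y\bigr]\preceq(1+C\ell^3r^{-\beta})I .
\]
By~\eqref{eq:g}, this is the pointwise bound. Its integral over $[\uT,t_0]$ is at most $t_0+C\ell^3t_0^{\beta/2}\le C$.\qed

\subsection{Proof of Lemma~\ref{lem:W1}}

We have $s^\mu-s^\nu=e^{-t}\sigma_t^{-2}(m_r^\mu-m_r^\nu)$. Let $\varphi$ be the standard Gaussian density and $q$ the density of $Y$ under $\mu$. Let $(X,X')$ be an optimal coupling of $\mu$ and $\nu$. Define $H_y(w):=(w-m_r^\nu(y))\varphi(y-rw)$. Since $\E H_y(X')=0$,
\[
q(y)\bigl(m_r^\mu(y)-m_r^\nu(y)\bigr)=\E\bigl[H_y(X)-H_y(X')\bigr].
\]
The function $H_y$ is $C(1+r)$-Lipschitz on $\mathbb B$. As $p_t^\mu(x)=\sigma_t^{-d}q(y)$, this gives the $L^\infty$ bound.

For the $L^1$ bound, let $\kappa(x'):=\sqrt{-2\log\nu(\B(x',1/r))}$. We have
\[
\int e^{-|y-rw|^2/2}\nu(\mathrm dw)\ge e^{-\kappa(x')^2/2-(|y-rx'|+1)^2/2}.
\]
So Lemma~\ref{lem:local}, applied to $\nu$, gives $|y-rm_r^\nu(y)|\le\kappa(x')+|y-rx'|+1$. Hence, for every $w$,
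\begin{equation}\label{eq:center}
r|w-m_r^\nu(y)|\le2|y-rw|+r|w-x'|+1+\kappa(x').
\end{equation}
We claim that
\[
\int|H_y(x)-H_y(x')|\dd y\le C(1+\kappa(x'))|x-x'| .
\]
If $r|x-x'|\ge1$, bound each of the two terms using~\eqref{eq:center}. Otherwise, integrate along the segment from $x'$ to $x$, using~\eqref{eq:center} and
\[
\|\nabla H_y(w)\|\le\varphi(y-rw)\bigl(1+r|w-m_r^\nu(y)|\,|y-rw|\bigr).
\]

Finally, $\mathbb B$ can be partitioned into $C(1+r)^d$ sets of diameter less than $1/r$. Each contributes at most one to $\E[1/\nu(\B(X',1/r))]$. Thus $\E e^{\kappa(X')^2/2}\le C\delta^{-d}$, and $\E[\kappa(X')\one_{\{\kappa(X')>\ell\}}]\le C\delta$ for $C_0$ large. Since $|X-X'|\le2$,
\[
\E\bigl[(1+\kappa(X'))|X-X'|\bigr]\le(1+\ell)\W(\mu,\nu)+C\delta,
\]
which proves the $L^1$ bound.\qed

\end{document}
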